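\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\I}{\mathcal I}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\m}{\mathfrak m}
\newcommand{\sm}{\smallsetminus}

\title{Residually finite non-linear hyperbolic groups with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
We construct residually finite Gromov hyperbolic groups which have Kazhdan's property (T) and are not linear over any field. They come from an embedding theorem: every residually finite hyperbolic group is a quasiconvex subgroup of a residually finite hyperbolic group with property (T).
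\end{abstract}
\maketitle

\section{Introduction}

A group is \emph{residually finite} if its finite-index subgroups have trivial intersection, and \emph{linear} if it embeds in $\GL_n$ over some field. For finitely generated groups, the second property implies the first. Hyperbolic groups can fail both. M.~Kapovich \cite{Kap} obtained non-linear ones as quotients of cocompact lattices in $\Sp(d,1)$, $d\geq2$, and Canary--Stover--Tsouvalas \cite{CST} as amalgams and HNN extensions of such lattices. A recent preprint of OpenAI \cite{OAI} gives one that is not residually finite. Tholozan and Tsouvalas \cite{TT} separated the two properties: certain amalgams $\Gamma_1\ast_{\gamma_1=\gamma_2}\Gamma_2$ of lattices in $\Sp(d,1)$ are hyperbolic, residually finite and non-linear.

The groups of \cite{TT} act on trees, and their finite quotients are built from this splitting. In particular they do not have Kazhdan's property (T). Kapovich's groups do have property (T), but their residual finiteness is tied to the congruence subgroup problem (see the introduction of \cite{TT}). One may therefore ask whether a residually finite hyperbolic group with property (T) has to be linear. We show that it does not. We have found no earlier example in the literature.

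\begin{theorem}\label{main}
There exist torsion-free, residually finite Gromov hyperbolic groups which have property \textup{(T)} and are not linear over any field. They can be chosen to fix a point whenever they act isometrically on a Hadamard manifold, so that all their finite-dimensional complex representations have relatively compact image.
\end{theorem}

In fact each of the groups of \cite{TT} is a quasiconvex subgroup of a residually finite hyperbolic group with these fixed point properties. This is a case of the following general statement.

\begin{theorem}\label{main2}
Every finitely generated residually finite group $H$ embeds in a finitely generated group $G$ with the following properties:
\begin{itemize}
\item[(i)] $G$ is residually finite.
\item[(ii)] $G$ is hyperbolic relative to $H$. In particular, if $H$ is hyperbolic, then $G$ is hyperbolic and $H$ is quasiconvex in $G$.
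\item[(iii)] Every isometric action of $G$ on a Hilbert space or on a Hadamard manifold has a fixed point. In particular, $G$ has property \textup{(T)}.
\end{itemize}
\end{theorem}

Thus a group is a quasiconvex subgroup of a residually finite hyperbolic Kazhdan group if and only if it is residually finite and hyperbolic. Embeddings into Kazhdan groups were known with either (i) or (ii) alone. For (ii) one applies the small cancellation theorem of Arzhantseva--Minasyan--Osin \cite{AMO} to a hyperbolic Kazhdan group, which gives no control on finite quotients. For (i), see Mimura \cite[Prop.~2.1]{Mi}, whose proof, like ours, passes through a group generated by involutions.

Here is an outline of the construction. The group $G$ is generated by finite cyclic groups $X_1,\dots,X_N$, any two of which generate a finite group whose coset graph is a very good expander. This is a known source of hyperbolic Kazhdan groups \cite{LMW,CCKW}, and (iii) follows by the method of \cite{DJ,EJ}. Our finite groups are generated by two tori in a quotient of the algebra generated by two idempotents in characteristic $2$; they are close relatives of the groups behind Morgenstern's Ramanujan graphs \cite{Mo}. Central subgroups of some of them are made to generate a group $L\supset H$. The main step is Proposition~\ref{detect}: to each reduced word we attach a finite module on which it acts non-trivially, obtained by chaining together one module for each syllable. This proves (i) and (ii) at the same time.

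One would also like an infinite residually finite hyperbolic group \emph{all} of whose linear representations have finite image. We do not obtain one: our groups have infinite linear quotients in characteristic $2$ (Remark~\ref{limit}).

\section{Finite groups generated by two tori}\label{s:finite}

Let $q$ be a power of $2$ and $k=\F_{q^2}$. Write $\bar\lambda=\lambda^q$, and let $C=\{c\in k: c\bar c=1\}$, a cyclic group of order $q+1$. Let $A$ be the $k$-algebra freely generated by two idempotents $P,Q$. The alternating words in $P,Q$, including the empty word, form a basis. Their length defines a degree, and $A_n$ is the space of elements of degree at most $n$. We use four maps:
\begin{itemize}
\item the homomorphism $\varepsilon:A\to k$ killing $P$ and $Q$;
\item the semilinear anti-automorphism $a\mapsto a^*$ fixing $P$ and $Q$;
\item the linear automorphism $a\mapsto a^\flat$ and the semilinear automorphism $\iota$, both of which send $P$ to $1+P$ and $Q$ to $1+Q$.
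\end{itemize}
The formulas
\[x(c)=1+(c+1)P,\qquad y(c)=1+(c+1)Q\]
embed $C$ in $A^\times$, with images $X$ and $Y$. We have $x(c)^*=x(c)^{-1}$ and $\iota(x(c))=\bar c\,x(c)$, and likewise for $y$.

\begin{lemma}\label{unitary}
If $a\in A_n$ and $aa^*=1$, then $a$ is a scalar multiple of a product of at most $n$ elements of $X\cup Y$.
\end{lemma}

\begin{proof}
Suppose that $a$ has degree $n\geq1$. Let $\alpha,\beta$ be its coefficients on the words $w,w'$ of length $n$ ending with $P,Q$ respectively. The coefficient of $ww'^*$ in $aa^*$ is $\alpha\bar\beta$, so by symmetry we may assume $\beta=0\neq\alpha$. Write $w=vP$, and let $\gamma$ be the coefficient of $v$ in $a$. The coefficient of $vPv^*$ in $aa^*$ is $\alpha\bar\alpha+\alpha\bar\gamma+\bar\alpha\gamma=0$. Hence $\gamma\neq0$ and $c=(\alpha+\gamma)/\gamma\in C$. The coefficient of $w$ in $a\,x(c^{-1})$ is $\alpha+(c^{-1}+1)(\alpha+\gamma)=0$. So this element lies in $A_{n-1}$, and we conclude by induction.
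\end{proof}

Put $\delta=PQ+QP$. One checks directly that $\delta=\delta^*=\delta^\flat$, that $\delta a=a^\flat\delta$, and that $\deg(\delta a)=\deg a+2$ for $a\neq0$. Thus
\[t=\delta^{16}\]
is central, it is not a zero divisor, and $tA\cap A_{31}=0$. Let $\m$ be the ideal generated by $P+Q$, which contains $\delta$, and set
\[B=A/t\m,\qquad \bar B=A/tA.\]
These algebras are finite, since $A/\delta A$ is commutative of dimension at most $4$. They inherit the four maps above, and the kernel of $B\to\bar B$ has basis $t,tP$.

Let $D\subset B^\times$ and $\bar D\subset\bar B^\times$ be the groups generated by $X$ and $Y$, and let $Z$ be the kernel of $D\to\bar D$. An element of $D$ or $\bar D$ is \emph{short} if its image in $\bar B$ lies in $A_3$, and \emph{long} otherwise.

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] $Z=\{1+\lambda t:\lambda\in\Lambda\}$ for a non-zero additive subgroup $\Lambda$ of $\F_q$. In particular $Z$ is central.
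\item[(ii)] A short element of $\bar D$ is a product of at most three elements of $X\cup Y$.
\item[(iii)] Let $d\in\bar D$ be long, let $p\in\{1,P,1+P,Q,1+Q\}$ and $p''\in\{0,P,Q\}$. There are $p'\in\{p'',1+p''\}$ and a linear form $\phi$ on $\bar B$ such that $\phi(A_3)=0$ and $\phi(p'dp)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $d\in D$ satisfies $dd^*=1$ and $\iota(d)\in k^\times d$.

(i) Let $z=1+t(\alpha+\beta P)\in Z$. From $zz^*=1$ we get $\alpha,\beta\in\F_q$. Reducing modulo $t$ shows that $\iota(z)=z$, which gives $\beta=0$. For $c\neq1$, the commutator $g$ of $x(c)$ and $y(c)$ equals $1+\delta u$ with $u\in A^\times$. Then $g^{16}=1+tu'$ with $u'\in A^\times$, and this is a non-trivial element of $Z$.

(ii) Represent the element by $a\in A_3$. Then $aa^*+1\in tA\cap A_6=0$, so Lemma~\ref{unitary} applies. The scalar factor is $1$, because $\varepsilon$ is equal to $1$ on $\bar D$.

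(iii) If $p\neq1$ and $dp\in A_3$, then applying $\iota$ gives $d(1+p)\in A_3$, and so $d\in A_3$. Therefore $dp\notin A_3$, and one of $p''dp$, $(1+p'')dp$ lies outside $A_3$.
\end{proof}

Two subgroups of a finite group are \emph{$\eta$-orthogonal} if, in every unitary representation of the group they generate without non-zero invariant vectors, $|\langle v,w\rangle|\leq\eta\|v\|\|w\|$ whenever $v$ is fixed by the first and $w$ by the second. The next proof uses the multiplicity argument of Sarnak--Xue \cite{SX}.

\begin{lemma}\label{angle}
For every $\eta>0$, one can choose $q$ so that $X$ and $Y$ are $\eta$-orthogonal in $D$.
\end{lemma}

\begin{proof}
Let $\mathbf B\supset B$ be the algebra defined in the same way over an algebraic closure $\F$ of $\F_2$. By \cite[Prop.~2.2]{Bo}, the group $\mathbf G$ generated by $x(\F^\times)$ and $y(\F^\times)$ is a closed connected subgroup of $\mathbf B^\times$, and for some $n$ the morphism
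\[\varphi:(\F^\times)^{2n}\to\mathbf G,\qquad (c_1,\dots,c_{2n})\mapsto x(c_1)y(c_2)\cdots x(c_{2n-1})y(c_{2n})\]
is onto. These objects do not depend on $q$, and neither do the implied constants below. Put $s=\dim\mathbf G$.

The group $\mathbf G$ is solvable, because $\mathbf B$ is commutative modulo the nilpotent ideal $\delta\mathbf B$. Consider the $q$-th power Frobenius map, composed with the involutive automorphism of $\mathbf B^\times$ that reverses words and inverts. This is the Frobenius map of an $\F_q$-structure on $\mathbf G$, and it fixes $D$ pointwise. Counting rational points of the unipotent radical and of the quotient torus gives $|D|\leq(q+1)^s$.

Outside a proper closed subset of $\mathbf G$, the fibres of $\varphi$ have dimension $2n-s$. By B\'ezout's theorem, a set of dimension $e$ defined by equations of bounded degree contains $O(|C|^e)$ points of $C^{2n}$. So the image $\mu$ under $\varphi$ of the uniform probability measure on $C^{2n}$ is a sum of positive measures $\mu'+\mu''$, where $\mu''$ has mass $O(1/q)$ and
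\[\max\mu'=O\big((q+1)^{-s}\big)=O(1/|D|).\]
Let $\omega$ be an irreducible unitary representation of $D$, and let $p_X,p_Y$ be the projections onto the fixed spaces of $X,Y$. Plancherel's formula gives $\dim\omega\cdot\|\omega(\mu')\|^2\leq|D|\sum_g\mu'(g)^2=O(1)$. Hence
\[\|p_Xp_Y\|^{2n-1}=\|(p_Xp_Y)^n\|=\|\omega(\mu)\|=O\big((\dim\omega)^{-1/2}+q^{-1}\big).\]

If $\omega$ is a non-trivial character, then $p_Xp_Y=0$. Now take $q=2^{2^j}$, so that every prime factor of $q+1$ exceeds $2^{j+1}$. By Jordan's theorem, $\omega(D)$ has an abelian normal subgroup whose index is bounded in terms of $\dim\omega$. If that index is at most $2^{j+1}$, the subgroup contains $\omega(X)$ and $\omega(Y)$, and $\dim\omega=1$. So the least dimension of a non-abelian irreducible representation tends to infinity with $j$, and the lemma follows.
\end{proof}

\section{Amalgamated products with dihedral groups}\label{s:L}

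Let $H\neq\{1\}$ be a residually finite group, generated by distinct elements $h_1=1,h_2,\dots,h_\nu$. The free product $H_0=H\ast\langle\tau\rangle$ is residually finite and is generated by the elements $s_j=h_j\tau$. They satisfy
\begin{equation}\label{mal}
u\langle s_j\rangle u^{-1}\cap\langle s_{j'}\rangle\neq\{1\}\quad\Longrightarrow\quad j=j'\ \text{ and }\ u\in\langle s_j\rangle .
\end{equation}
Indeed, view $H_0$ as an HNN extension of $H$ over the trivial group. Each $s_j$ translates an axis of the Bass--Serre tree by one edge, and edge stabilizers are trivial. Together with the exponent sum of $\tau$, this shows that the hypothesis of \eqref{mal} forces $us_ju^{-1}=s_{j'}$. The $s_j$ are pairwise non-conjugate and each generates its own centralizer, whence \eqref{mal}.

Fix $\lambda_0\in\Lambda\sm\{0\}$. For $1\leq a\leq2\nu$, let $\langle r_a\rangle$ be a group of order $2$ and let $Z_a=\{z_a(\lambda):\lambda\in\Lambda\}$ be a copy of $Z$. Put
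\[E_j=\langle r_{2j-1}\rangle\ast\langle r_{2j}\rangle,\qquad L_j=Z_{2j-1}\ast Z_{2j}.\]
Let $E$ be obtained from $H_0$ by amalgamating each $E_j$ along $s_j=r_{2j-1}r_{2j}$. Let $L$ be obtained from $H_0$ by amalgamating each $L_j$ along $s_j=z_{2j-1}(\lambda_0)z_{2j}(\lambda_0)$. Note that $L$ is generated by the $Z_a$.

\begin{lemma}\label{L}
The group $E$ is residually finite, and $L$ is hyperbolic relative to $H$.
\end{lemma}

\begin{proof}
The first claim is proved as in \cite[\S3]{TT}. Being a centralizer, $\langle s_j\rangle$ is closed in the profinite topology of $H_0$. Given a reduced word in $E$, choose a finite quotient of $H_0$ in which its syllables from $H_0$ remain non-trivial and outside the relevant subgroups $\langle s_j\rangle$. Replace each $E_j$ by the dihedral group whose rotation subgroup is the image of $\langle s_j\rangle$. The word remains reduced in the resulting tree of finite groups, whose fundamental group is virtually free and hence residually finite.

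The group $H_0$ is hyperbolic relative to $H$. The maximal elementary subgroup containing a loxodromic element can be added to a peripheral structure \cite[Cor.~1.7]{O2}, so by \eqref{mal} we can add all the $\langle s_j\rangle$. Amalgamating a finitely generated group along a peripheral subgroup preserves relative hyperbolicity, the new group replacing that subgroup \cite[Thm.~0.1]{Da}. Thus $L$ is hyperbolic relative to $H,L_1,\dots,L_\nu$. The $L_j$ are hyperbolic, so they can be dropped \cite[Thm.~2.40]{O1}.
\end{proof}

Let $R=k[E]$ and $t_a=\lambda_0^{-1}(1+r_a)$, so that $t_a^2=0$. There is a homomorphism $L\to R^\times$ which is the identity on $H_0$ and sends $z_a(\lambda)$ to $1+\lambda t_a$. It turns every $R$-module into an $L$-module. If $a\notin\{b,b'\}$, then $r_a\notin\{1,r_b,r_{b'},r_{b'}r_b\}$, and comparing supports in $R$ gives $Z_a\cap Z_{b'}Z_b=\{1\}$. It follows that
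\begin{equation}\label{ZZ}
Z_a\cap Z_b=\{1\},\quad Z_{b'}Z_a\cap Z_{b'}Z_b=Z_{b'}=Z_aZ_{b'}\cap Z_bZ_{b'}\qquad(a\neq b).
\end{equation}

\begin{lemma}\label{coef}
Let $\ell\in L\sm Z_{b'}Z_b$. There are a finite-dimensional $R$-module $V$, a vector $e_0\in V$ and a form $f_0\in V^*$ such that
\[t_be_0=0,\qquad f_0t_{b'}=0,\qquad f_0(e_0)=0,\qquad f_0(\ell e_0)\neq0.\]
\end{lemma}

\begin{proof}
We claim that the image of $\ell$ in
\[R/(t_{b'}R+Rt_b)=k[\langle r_{b'}\rangle\backslash E/\langle r_b\rangle]\]
has a non-zero coefficient on some non-trivial double coset. By Lemma~\ref{L}, this then remains true in a finite quotient $F$ of $E$. We take $V=k[F/\langle r_b\rangle]$, the trivial coset for $e_0$, and the characteristic function of that double coset for $f_0$.

The alternating words in $t_{2j-1},t_{2j}$ form a basis of $k[E_j]$. The image of a reduced word of $L_j$ is a non-zero multiple of the corresponding basis word, plus shorter words. This has two consequences.
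\begin{itemize}
\item[(a)] $L_j$ embeds in $k[E_j]$, and only the elements of $\langle s_j\rangle$ land in $k[\langle s_j\rangle]$. Indeed, such an element is a unit of this Laurent polynomial ring, and it has augmentation $1$.
\item[(b)] Let $y\in L_j$ and $Z_b,Z_{b'}\subset L_j$. The class of $y$ modulo $t_{b'}k[E_j]$ is non-zero, and it is a multiple of the class of $1$ only if $y\in Z_{b'}$. The same holds modulo $k[E_j]t_b$ with $Z_b$, and modulo the sum of these spaces with $Z_{b'}Z_b$. To see this, remove the first syllable of $y$ if it is in $Z_{b'}$, or the last if it is in $Z_b$, or both, and look at the longest basis word.
\end{itemize}

Now let $Z_b\subset L_j$ and $Z_{b'}\subset L_{j'}$. If $j=j'$ and $\ell\in L_j$, the claim is (b). Otherwise, the geodesic from the vertex $L_{j'}$ to the vertex $\ell L_j$ in the Bass--Serre tree of $L$ gives an expression
\[\ell=y_0u_1y_1\cdots u_ny_n,\qquad n\geq1,\quad u_i\in H_0,\quad y_i\in L_{j_i},\quad j_0=j',\quad j_n=j.\]
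Here $y_i\notin\langle s_{j_i}\rangle$ for $0<i<n$, and $u_i\notin\langle s_{j_i}\rangle$ whenever $j_{i-1}=j_i$. Expanding $\ell$ in $R$ gives a combination of elements $h=d_0u_1d_1\cdots u_nd_n$ with $d_i\in E_{j_i}$. Call such a term \emph{leading} if $d_i\notin\langle s_{j_i}\rangle$ for $0<i<n$. In the tree of $E$, the distance from $E_{j'}$ to $hE_j$ depends only on the double coset of $h$. It equals $2n$ for leading terms and is smaller for the others.

Two reduced words represent the same element only if they differ by sliding elements of the edge groups. Since the $u_i$ are fixed, \eqref{mal} rules this out, and a leading term determines $(d_0,\dots,d_n)$. The leading part of the image of $\ell$ is therefore the tensor product
\[[y_0]\otimes\beta_1\otimes\dots\otimes\beta_{n-1}\otimes[y_n],\]
where $[y_0],[y_n]$ are the one-sided classes from (b), and $\beta_i$ is the part of $y_i$ supported outside $\langle s_{j_i}\rangle$. It is non-zero by (a) and (b).

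Suppose that it is a multiple of the trivial double coset. Then $n=1$, $j\neq j'$ and $d_0u_1d_1=1$ for some $d_0,d_1$. This forces $u_1\in\langle s_{j'}\rangle\langle s_j\rangle$, so we may assume $u_1=1$. By (b), $y_0\in Z_{b'}$ and $y_1\in Z_b$, contrary to the hypothesis.
\end{proof}

\section{Reduced words}\label{s:words}

Let $N=4\nu$ and $\I=\{1,\dots,N\}$. Call the pairs $\sigma_a=\{2a-1,2a\}$, $1\leq a\leq2\nu$, \emph{special}, and all other pairs of indices \emph{ordinary}. We say that $a$ is the \emph{class} of the two elements of $\sigma_a$. For each $i\in\I$, let $X_i$ be a copy of $C$. For each pair $\sigma=\{i,j\}$, let $D_\sigma$ be a copy of $D$ if $\sigma$ is special and of $\bar D$ if $\sigma$ is ordinary, with $X_i,X_j$ playing the roles of $X,Y$.

Define $G$ as the free product of $L$ and all the $D_\sigma$, modulo the following identifications: all copies of $X_i$ are identified, and the subgroup $Z$ of $D_{\sigma_a}$ is identified with $Z_a\subset L$. Since the $Z_a$ generate $L$, the $X_i$ generate $G$.

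We write elements of $G$ as words $g_n\cdots g_1$ in three kinds of \emph{items}, each of which has a \emph{cost}.
\begin{itemize}
\item A \emph{letter} of type $i\in\sigma_a$ is an element $xz\in D_{\sigma_a}$ with $x\in X_i\sm\{1\}$ and $z\in Z_a$. It is \emph{plain} and costs $3$ if $z=1$. Otherwise it is \emph{decorated} and costs $4$. Its \emph{support} is $\{i\}$. A plain letter is regarded as lying in every $D_\sigma$ with $i\in\sigma$.
\item A \emph{long item} is a long element of some $D_\sigma$. It costs $10$ and has support $\sigma$.
\item An \emph{$L$-item} is an element of $L\sm\{1\}$. It costs $3$.
\end{itemize}
By Lemma~\ref{local}, every element of $D_\sigma$ can be spelled at cost at most $10$: it is trivial, an $L$-item, a long item, or a product of at most three letters with at most one decorated. For a letter or long item $g$, let $\cl(g)$ be the set of classes of the indices in its support. For the absent items $g_0$ and $g_{n+1}$, let $\cl$ be the set of all classes.

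Each of the following moves preserves the element of $G$ and lowers the total cost.
\begin{itemize}
\item[(M1)] Multiply two adjacent $L$-items.
\item[(M2)] Multiply two adjacent letters of the same type.
\item[(M3)] Respell a subword whose items lie in one $D_\sigma$ and which consists of four letters, of a long item and a letter, or of two long items.
\item[(M4)] Suppose that a decorated letter $xz$ of type $i$ is adjacent to a long item $d\in D_\sigma$, with $\sigma\ni i$ ordinary. Replace them by the $L$-item $z$ and a spelling of $xd$ (or $dx$).
\item[(M5)] Suppose that an $L$-item $g_l$ is not adjacent to another $L$-item, and lies in $Z_{b'}Z_b$ for all $b\in\cl(g_{l-1})$ and $b'\in\cl(g_{l+1})$. Absorb it into its neighbours.
\end{itemize}
Let us explain (M5). If $\cl(g_{l-1})$ has more than one element, then \eqref{ZZ} shows that $\cl(g_{l+1})$ is a singleton $\{b'\}$ and $g_l\in Z_{b'}$. The same holds with the two sides exchanged. So in all cases $g_l=z'z$, where each non-trivial factor lies in $Z_a$ and is next to a letter or long item of $D_{\sigma_a}$. Multiplying it into that item raises the cost of the item by at most $1$, while deleting $g_l$ saves $3$.

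A word is \emph{reduced} if no move applies to it.

\section{Residual finiteness}\label{s:RF}

\begin{proposition}\label{detect}
Every non-empty reduced word acts non-trivially on some finite-dimensional $kG$-module.
\end{proposition}

Before the proof, let us describe the modules that we use. Consider a finite-dimensional $R$-module equipped with $k$-linear idempotents $P_i$, $i\in\I$. Each pair $\sigma$ defines on it an action of a copy $A_\sigma$ of $A$, in which we have $\delta_\sigma,t_\sigma,\m_\sigma$. Call the module \emph{admissible} if
\begin{itemize}
\item $t_\sigma$ acts as $0$ when $\sigma$ is ordinary;
\item $t_{\sigma_a}\m_{\sigma_a}$ acts as $0$, and $t_{\sigma_a}$ acts as $t_a\in R$, for every $a$.
\end{itemize}
An admissible module is a $G$-module, on which $c\in X_i$ acts as $1+(c+1)P_i$.

Fix a reduced word $g_n\cdots g_1$ with $n\geq1$, and let $S_l$ be the support of $g_l$ when $g_l$ is not an $L$-item. Consider the decorated letters both of whose neighbours are letters of a class different from their own. Select a maximal set of them with no two adjacent. Call the position $l$ \emph{peripheral} if $g_l$ is an $L$-item or a selected letter. No two peripheral positions are adjacent.

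For peripheral $l$, let $\ell_l\in L$ be $g_l$ itself, or the factor $z$ if $g_l=xz$ is a selected letter. There are $b_l\in\cl(g_{l-1})$ and $b'_l\in\cl(g_{l+1})$ with $\ell_l\notin Z_{b_l'}Z_{b_l}$. For $L$-items this holds because (M5) does not apply, and for selected letters because of the condition on their neighbours.

Let $\sigma$ be a pair. Call $l$ \emph{$\sigma$-thin} if it is not peripheral and $g_l$ is a letter with type in $\sigma$. Call $l$ \emph{$\sigma$-deep} if $g_l$ is a long item with support $\sigma$, or if $l$ is peripheral and $\sigma$ is special. We have:
\begin{equation}\label{six}
\text{there are no six consecutive $\sigma$-thin positions.}
\end{equation}
For special $\sigma$ this follows from (M3). For ordinary $\sigma$, the types of six such letters alternate by (M2). The middle four are then plain, by maximality of the selection, and (M3) would apply to them.

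Finally, define disjoint subsets $\Out_l$, $\In_l$ of $\I$ for $1\leq l\leq n$:
\[
\begin{array}{l|l|l}
 & \Out_l & \In_l\\ \hline
l<n,\ \text{neither $l$ nor $l+1$ peripheral} & \I\sm S_{l+1} & S_{l+1}\sm S_l\\
l<n,\ l+1\text{ peripheral},\ b=b_{l+1} & \sigma_b & \I\sm(\sigma_b\cup S_l)\\
l<n,\ l\text{ peripheral},\ b'=b'_l & \I\sm(\sigma_{b'}\cup S_{l+1}) & \sigma_{b'}\\
l=n & \I & \emptyset
\end{array}
\]
Since the word is reduced, at most one index lies outside $\Out_l\cup\In_l$; we call it the \emph{shared index} at $l$. It can exist only if $g_l$ or $g_{l+1}$ is a long item, and it never lies in the support of a non-peripheral letter $g_l$ or $g_{l+1}$. The table also shows that
\begin{equation}\label{cut}
\text{if $l$ or $l+1$ is $\sigma$-deep, then $\sigma$ is disjoint from $\Out_l$ or from $\In_l$.}
\end{equation}

Let $W_{n+1}=k$, with all $P_i$ acting as $0$ and $R$ acting by augmentation. Put $e_{n+1}=1$ and $f_{n+1}=0$. The position $n+1$ is neither peripheral, thin nor deep.

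\begin{lemma}\label{blocks}
For $1\leq l\leq n$ there are admissible modules $W_l$, vectors $e_l\in W_l$, forms $f_l\in W_l^*$ and scalars $\alpha_{l,i}\in\{0,1\}$ with the following properties:
\begin{itemize}
\item[(i)] $f_l(e_l)=0$ and $f_l(g_le_l)\neq0$.
\item[(ii)] $f_lP_i=\alpha_{l,i}f_l$ if $i\notin\Out_l$, and $P_ie_{l+1}=\alpha_{l,i}e_{l+1}$ if $i\notin\In_l$.
\item[(iii)] If $l$ is not peripheral, then $R$ acts on $W_l$ by augmentation.
\item[(iv)] If $l$ is not $\sigma$-deep, then $\delta_\sigma^2W_l=0$. If it is not $\sigma$-thin either, then $f_l(A_\sigma e_l)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct $(W_l,e_l,f_l)$ for $l=1,\dots,n$ in turn. For (ii), we must make $f_l$ an eigenvector of the $P_i$ with $i\notin\Out_l$, and $e_l$ an eigenvector of the $P_i$ with $i\notin\In_{l-1}$. Moreover, for the shared index at $l-1$, the eigenvalue of $e_l$ must be the one already obtained for $f_{l-1}$. There is no such condition on $e_1$.

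\smallskip
\emph{Non-peripheral letters.} Let $g_l$ have type $i$, and let $W_l$ have basis $e_l,e'$. Put $P_ie_l=P_ie'=e'$, let the other $P_j$ act as $0$, and let $f_l$ be the coordinate along $e'$. All conditions hold, since $i\in\Out_l$, and $i\in\In_{l-1}$ if $l>1$.

\smallskip
\emph{Long items.} Let $g_l\in D_\sigma$. Take $W_l=\bar B$, on which $A_\sigma$ acts by left multiplication and the other $P_j$ act as $0$. The only index of $\sigma$ that may lie outside $\In_{l-1}$ is the shared index $i$ at $l-1$. If it exists, let $p$ be $P_i$ or $1+P_i$, according to the required eigenvalue; otherwise let $p=1$. Similarly, let $p''=P_{i'}$ if there is a shared index $i'$ at $l$, and $p''=0$ otherwise. Take $p'$ and $\phi$ from Lemma~\ref{local}(iii), and put $e_l=p$ and $f_l(v)=\phi(p'v)$. Then $f_l(g_le_l)\neq0$ and $f_l(A_1e_l)=0$. This gives (iv), because any other pair acts through at most one non-zero idempotent.

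\smallskip
\emph{Peripheral positions.} Apply Lemma~\ref{coef} to $\ell_l$, $b=b_l$ and $b'=b_l'$, to obtain $V,e_0,f_0$. Let $J$ be the kernel of $\varepsilon$ in the algebra $B/ktP$. There $t\neq0$ and $tJ=0$. Choose a decomposition $J=J'\oplus kt$ such that $J'$ contains all non-empty words of length at most $4$. Put
\[U_a=J'\otimes t_aV,\qquad U=\bigoplus_aU_a,\qquad W_l=V\oplus U,\]
with $R$ acting on $U$ by augmentation. Let $\theta_a:J\otimes t_aV\to V\oplus U_a$ be the identity on $U_a$ and send $t\otimes w$ to $w$. The algebra $A_{\sigma_a}$ acts on $W_l$ through $B/ktP=k\oplus J$, by the rules
\[y\cdot v=\theta_a(y\otimes t_av),\qquad y\cdot(y'\otimes w)=\theta_a(yy'\otimes w),\qquad y\cdot U_{a'}=0\quad(a'\neq a)\]
for $y\in J$, $v\in V$ and $y'\otimes w\in U_a$. This is an action: since $t_a^2=0$, the identity $y\cdot\theta_a(y'\otimes w)=\theta_a(yy'\otimes w)$ holds for $y'=t$ as well. The element $t_{\sigma_a}$ acts as $t_a$.

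For $i\in\sigma_a$ we have $P_iV\subset U_a$ and $P_iW_l\subset t_aV\oplus U_a$. If $\sigma=\{i,j\}$ is ordinary, it follows that $P_iP_jP_i=P_jP_iP_j=0$, and so $\delta_\sigma^2=0$. Hence $W_l$ is admissible. Note also that
\begin{equation}\label{VU}
\text{every product of one to four of the $P_i$ maps $V$ into $U$.}
\end{equation}

Extend $f_0$ by $0$ on $U$, and put
\[e_l=(1+P_i)e_0,\qquad f_l=f_0(1+P_{i'}),\]
where $i,i'$ are the shared indices at $l-1$ and $l$. A factor is omitted if the index does not exist. Note that $i\notin\sigma_b$ and $i'\notin\sigma_{b'}$. Since $t_be_0=0$, the vector $e_l$ is killed by $P_i$ and by the $P_j$ with $j\in\sigma_b$. Since $f_0t_{b'}=0$, the form $f_l$ is killed by $P_{i'}$ and by the $P_j$ with $j\in\sigma_{b'}$. These are the required indices.

By \eqref{VU} and $f_0(e_0)=0$, we have $f_l(A_\sigma e_l)=0$ for ordinary $\sigma$. As $L$ acts trivially on $U$, \eqref{VU} also gives $f_l(\ell_le_l)=f_0(\ell_le_0)\neq0$. For a selected letter $g_l=x\ell_l$ there are no shared indices, and $f_l(g_le_l)=f_0(\ell_le_0)$ as well.

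It remains to treat the case where the eigenvalue required for $i$ is $1$. Then $g_l$ is an $L$-item, and we replace every $P_j$ by $1+P_j$ on $W_l$. This changes neither the $\delta_\sigma$, the $\m_\sigma$, the images of the $A_\sigma$, nor the action of $R$, so all other properties persist.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{detect}]
Let $M=W_1\oplus\dots\oplus W_{n+1}$. Define operators $\hat P_i$ on $M$, vanishing on $W_{n+1}$, and injections $T_l:W_l\to M$, by
\[\hat P_iv=P_iv+f_l\big((P_i+\alpha_{l,i})v\big)e_{l+1},\qquad T_lv=v+f_l(v)e_{l+1}\qquad(v\in W_l,\ l\leq n).\]
From Lemma~\ref{blocks}(ii) and $f_{l+1}(e_{l+1})=0$ we get:
\begin{itemize}
\item[(A)] if $i\notin\Out_l$, then $\hat P_i=P_i$ on $W_l$;
\item[(B)] if $i\notin\In_l$, then $\hat P_ie_{l+1}=\alpha_{l,i}e_{l+1}$ and $\hat P_iT_l=T_lP_i$.
\end{itemize}
Suppose that a set of indices is disjoint from $\Out_l$ or from $\In_l$. Then, for the corresponding operators, $W_l$ lies in a submodule of $M$ isomorphic to $W_l$, or to the direct sum of $W_l$ and a line. This applies to any single index, so the $\hat P_i$ are idempotent.

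Let $R$ act on $M$ through the decomposition
\[M=\bigoplus_{l\text{ peripheral}}T_lW_l\ \oplus\bigoplus_{l\text{ not peripheral}}W_l,\]
each summand carrying the $R$-module structure of $W_l$.

\smallskip
\emph{The module $M$ is admissible.} Fix a pair $\sigma$ and a position $l\leq n$. Suppose first that $l$ is not $\sigma$-deep. Let $l'>l$ be the first position that is not $\sigma$-thin, so that $l'\leq l+6$ by \eqref{six}. Define $W'\subset W_{l'}$ as follows. If $l'$ is not $\sigma$-deep, let $W'=A_\sigma e_{l'}$. If it is, use \eqref{cut}: let $W'=0$ if $\sigma$ is disjoint from $\Out_{l'-1}$, and $W'=ke_{l'}$ otherwise. In each case $W'$ is an $A_\sigma$-submodule of $W_{l'}$ killed by $f_{l'}$ and by $\delta_\sigma^2$, and
\[W_l\oplus\dots\oplus W_{l'-1}\oplus W'\]
is an $A_\sigma$-submodule of $M$. It has a filtration with at most seven quotients, each killed by $\delta_\sigma^2$. So it is killed by $\delta_\sigma^{14}$, and hence by the ideal $t_\sigma A_\sigma$.

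Suppose now that $l$ is $\sigma$-deep. By \eqref{cut} and the observation after (B), the subspace $W_l$ of $M$ is killed by $t_\sigma A_\sigma$ if $g_l$ is a long item, and by $t_\sigma\m_\sigma$ if $l$ is peripheral.

It remains to check that $t_{\sigma_a}$ acts as $t_a$ on $T_lW_l$ for peripheral $l$. If $\sigma_a$ is disjoint from $\In_l$, this is (B). Otherwise it is disjoint from $\Out_l$. Then $f_lt_a=0$ by Lemma~\ref{blocks}(ii), and $t_{\sigma_a}$ kills $e_{l+1}$ because $l+1$ is not peripheral. So (A) shows that $t_{\sigma_a}$ sends $T_lv$ to $t_av=T_l(t_av)$.

\smallskip
\emph{The word acts non-trivially.} Let $\rho$ be the resulting representation of $G$ on $M$, and put $F_l=W_1\oplus\dots\oplus W_l$. We claim that
\begin{equation}\label{step}
\rho(g_l)F_{l-1}\subset F_{l-1},\qquad\rho(g_l)e_l=T_l(g_le_l).
\end{equation}
Note that $e_l=T_le_l$. If $g_l$ is a letter or a long item, its support is disjoint from $\Out_{l-1}$ and from $\In_l$. By (A) and (B), the groups $X_i$ with $i\in S_l$ then preserve $F_{l-1}$ and commute with $T_l$. This settles long items and plain letters. If $l$ is peripheral, then $l-1$ is not, so $L$ preserves $F_{l-1}$; and $L$ commutes with $T_l$ by definition. This settles $L$-items and selected letters.

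Finally, let $g_l=xz$ be a non-peripheral letter, with $z\in Z_a$. Then $z$ fixes $e_l$. If $l-1$ is not peripheral, $L$ preserves $F_{l-1}$. If it is peripheral, then $\sigma_a=\In_{l-1}$ is disjoint from $\Out_{l-1}$, so $D_{\sigma_a}$ preserves $F_{l-1}$. This proves \eqref{step}.

By induction on $l$, \eqref{step} gives
\[\rho(g_l\cdots g_1)e_1\in F_l+\Big(\prod_{j\leq l}f_j(g_je_j)\Big)e_{l+1}.\]
For $l=n$, the component in $W_{n+1}$ is non-zero. Hence $\rho(g_n\cdots g_1)\neq1$.
\end{proof}

\section{A fixed point criterion}

For Hilbert spaces, the next statement is the criterion of Dymara--Januszkiewicz \cite{DJ} in the form of Ershov--Jaikin-Zapirain \cite[Thm.~1.2]{EJ}. Such criteria are known to extend to Hadamard manifolds \cite{Wa,IN}. We include a proof of the version we need.

\begin{proposition}\label{fix}
Let $G$ be generated by subgroups $X_1,\dots,X_N$, any two of which generate a finite group and are $\eta$-orthogonal, where $(N-1)\eta<1$. Then every isometric action of $G$ on a Hilbert space or a Hadamard manifold has a fixed point.
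\end{proposition}

\begin{proof}
The fixed set $\mathcal F_i$ of $X_i$ is closed and totally geodesic, and $\mathcal F_i\cap\mathcal F_j\neq\emptyset$. For a point $y$, let $p_i$ be its projection to $\mathcal F_i$, and let $v_i=\exp_y^{-1}(p_i)$. We first show that
\begin{equation}\label{ang}
\langle v_i,v_j\rangle\geq-\eta\|v_i\|\|v_j\|\qquad(i\neq j).
\end{equation}
We may assume $v_i,v_j\neq0$ and $p_i\neq p_j$. If $p_i\in\mathcal F_j$, the triangle $yp_ip_j$ has a right angle at $p_j$, so $\langle v_i,v_j\rangle\geq0$. The same holds if $p_j\in\mathcal F_i$.

Otherwise, let $o$ minimize $d(o,p_i)^2+d(o,p_j)^2$ on $\mathcal F_i\cap\mathcal F_j$. In the tangent space at $o$, the vectors $u_i=\exp_o^{-1}(p_i)$ and $u_j=\exp_o^{-1}(p_j)$ are fixed by $X_i$ and $X_j$ respectively. Their projections to the fixed space of $\langle X_i,X_j\rangle$ are opposite, by minimality. Hence $\langle u_i,u_j\rangle\leq\eta\|u_i\|\|u_j\|$. The quadrilateral $yp_iop_j$ has right angles at $p_i$ and $p_j$, so its angles at $y$ and $o$ add up to at most $\pi$. This proves \eqref{ang}.

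The function $\mathcal E(y)=\sum_i\|v_i\|^2$ has gradient $-2\sum_iv_i$, and \eqref{ang} gives
\[\big(1-(N-1)\eta\big)\,\mathcal E\leq\Big\|\sum_iv_i\Big\|^2\leq N\mathcal E.\]
Along a trajectory of the vector field $\sum_iv_i$, both $\mathcal E$ and the speed therefore decay exponentially. The trajectory converges to a zero of $\mathcal E$, which is a fixed point of $G$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume $H\neq\{1\}$. The number $N=4\nu$ depends only on the generating set of $H$. By Lemma~\ref{angle}, we can choose $q$ so that $X$ and $Y$ are $\eta$-orthogonal in $D$, with $\eta=1/N$. Let $L$ and $G$ be the groups of Sections~\ref{s:L} and~\ref{s:words} for this $q$. Any two of the $X_i$ generate a quotient of $D$, so Proposition~\ref{fix} gives (iii). Property (T) follows by the Delorme--Guichardet theorem.

A word of least cost representing an element $g\neq1$ of $G$ is non-empty and reduced. By Proposition~\ref{detect}, $g$ survives in some finite group $\GL_m(k)$. This proves (i).

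By \eqref{ZZ}, a word consisting of a single $L$-item is reduced. So $L$, and with it $H$, embeds in $G$. Take the finite set of letters and long items as a generating set of $G$ relative to $L$. The move (M1) is multiplication in $L$, and the moves (M2)--(M5) use only finitely many relations. By Proposition~\ref{detect}, every non-empty word representing $1$ admits a move. Since moves lower the cost, such a word of length $n$ is turned into the empty word by at most $10n$ moves. Thus $G$ has a finite presentation relative to $L$ with linear relative Dehn function. This is the definition of hyperbolicity relative to $L$ in \cite{O1}.

Relative hyperbolicity is transitive \cite[Cor.~1.14]{DS}, so Lemma~\ref{L} shows that $G$ is hyperbolic relative to $H$. If $H$ is hyperbolic, then so is $G$ \cite[Cor.~2.41]{O1}, and $H$ is undistorted \cite[Lem.~5.4]{O1}, hence quasiconvex. This proves (ii).
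\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite[Thm.~1.1]{TT}, there is a residually finite hyperbolic group $H$ which is not linear over any field. The group $G$ given by Theorem~\ref{main2} is residually finite and hyperbolic, and it is not linear because it contains $H$. It has finitely many conjugacy classes of torsion elements, so it has a torsion-free subgroup $G'$ of finite index.

The group $G'$ is residually finite and hyperbolic. By induction of representations and of isometric actions, it is also non-linear and satisfies Theorem~\ref{main2}(iii). Finally, a representation $G'\to\GL_n(\mathbb C)$ fixes a point of the Hadamard manifold $\GL_n(\mathbb C)/\mathsf U(n)$, so its image is relatively compact.
\end{proof}

\begin{remark}\label{limit}
The groups $G$ do have infinite linear quotients. Let $v_1,v_2,v_3$ be a basis of $k(T)^3$, indexed modulo $3$. For $i=1,2,3$, let $P_i$ send $v_i$ to $v_i+Tv_{i+1}$ and kill the other two basis vectors. Let the remaining $P_i$ be $0$, and let $L$ act trivially. Every $\delta_\sigma^2$ vanishes, so this defines a representation of $G$. For $c\neq1$, the product of the copies of $c$ in $X_3$, $X_2$ and $X_1$ has trace $c+(c+1)^3T^3$, and therefore has infinite order.
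\end{remark}

\end{document}
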